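\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\usepackage{natbib}
\usepackage{times}
\usepackage{bm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\par\noindent{\em Proof.}\ }{\hfill$\square$\par\medskip}
\newcommand{\trans}{^{\mathrm{\scriptscriptstyle T}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\artanh}{\operatorname{artanh}}

\begin{document}

\title{The Effect of the Mass Parameter on Entanglement and Majorization in Harmonic Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Renormalization is widely expected to destroy entanglement. The simplest test of this expectation is the free scalar field, whose renormalization group flow amounts to increasing its mass. Numerical results for balls and exact results for the half-infinite chain suggest that the entanglement entropy decreases along this flow, and even that the entanglement spectra are ordered by majorization. We prove that, for every network of harmonic oscillators and every region, the ground-state von Neumann entropy and all R\'enyi entropies of order at least $1/2$ decrease with the mass, at an explicit rate. For intervals, slabs, balls and the halves of a mirror-symmetric lattice we also prove majorization, mode by mode, so that the lighter vacuum can be converted into the heavier one by local Gaussian operations and classical communication. Majorization does not extend to all regions. We exhibit a region of the periodic square lattice for which no R\'enyi entropy of order below $1/2$ is monotone in the mass, so the threshold $1/2$ is sharp.
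\end{abstract}

\section{Introduction}

Much of what is known about entanglement in quantum field theory was first learned from the ground state of a network of coupled harmonic oscillators. The area law was discovered in this model \citep{Bombelli1986,Srednicki1993}, and it remains the standard setting in which general principles about entanglement are tested. \citet{Eisert2010} review the resulting literature.

The dependence of the entanglement on the size of a region has been studied in great detail. Much less has been proved about its dependence on the parameters of the Hamiltonian. Consider the most basic question of this kind, whether making the field heavier always makes a region less entangled with its surroundings. The model has Hamiltonian
\begin{equation}
\label{eqn:hamiltonian}
H_m=-\frac12\sum_{i=1}^n\frac{\partial^2}{\partial\phi_i^2}+\frac12\,\phi\trans(V+m^2I)\,\phi ,
\end{equation}
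where $V$ is a real positive semi-definite matrix and $m>0$. For the free scalar field, $V$ is a discretization of $-\Delta$. The mass $m$ is then the inverse range of the correlations, and the renormalization group acts by increasing it.

\citet{Latorre2005}, building on \citet{Vidal2003}, propose that the irreversibility of renormalization is visible in the ground state as a loss of entanglement. They call the loss monotonic if the entropy of a region decreases along the flow, and fine-grained if the spectra of the reduced states are ordered by majorization. Their evidence is numerical and concerns the quantum Ising chain. \citet{Orus2005} derives majorization for half-infinite spin chains from their exactly known spectra, and the formula of \citet{Peschel1999} gives the same conclusion for half of an infinite uniform harmonic chain. \citet{Riera2006} take up model (\ref{eqn:hamiltonian}) in $d$ dimensions. They find numerically that the entropy and single-copy entanglement of a ball decrease with $m$, and that its spectrum becomes more ordered. Later work on balls includes the inverse mass expansion of \citet{Katsinis2018} and the computations of \citet{Bellucci2026}.

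The entropic $c$- and $F$-theorems of \citet{Casini2004,Casini2012} establish a different kind of monotonicity. They concern intervals and discs, and they rest on Lorentz invariance, which a lattice does not have. Replica calculations give R\'enyi entropies of integer order in special geometries \citep{Casini2005}, but an inequality between these need not survive continuation to other orders. Nor can entanglement loss be taken for granted. \citet{Swingle2013} gives non-relativistic flows along which entanglement grows, and argues that majorization fails between two fixed points of the interacting $O(N)$ model. To our knowledge, monotonic loss in (\ref{eqn:hamiltonian}) has not been proved for general regions, and fine-grained loss has not been proved even for balls or for intervals of arbitrary length.

Here we address both questions for model (\ref{eqn:hamiltonian}). We prove that monotonic loss holds for every $V$ and every region, for the von Neumann entropy and for all R\'enyi entropies of order at least $1/2$. We prove fine-grained loss for a class of regions that includes intervals and the balls of \citet{Riera2006}. Both results follow from one inequality for the derivatives of the squeezing parameters, and neither requires the spectrum to be known. We then show by example that fine-grained loss is false for general regions, even on the uniform square lattice, and that the order $1/2$ cannot be lowered.

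\section{Monotonicity Theory for Entropies and Spectra}
\label{sec:theory}

\subsection{Preliminaries}
\label{sec:prelim}

Let $\Lambda$ be an upper bound for the eigenvalues of $V$, and divide the $n$ sites into non-empty sets $A$ and $B$, which we call a cut. The corresponding blocks of a matrix $M$ are written $M_A$, $M_{AB}$, $M_{BA}$ and $M_B$. Put
$$
t=m^2,\qquad W=(V+tI)^{1/2},\qquad X=W^{-1}.
$$
The ground state of (\ref{eqn:hamiltonian}) is $\psi_m(\phi)\propto\exp(-\phi\trans W\phi/2)$. We denote its reduced density operator on $A$ by $\rho_m$. The R\'enyi entropy of order $\alpha>0$ is
$$
S_\alpha(m)=(1-\alpha)^{-1}\log\tr\rho_m^\alpha ,
$$
with $\alpha=1$ and $\alpha=\infty$ defined by continuity. Thus $S_1$ is the von Neumann entropy, $S_{1/2}$ is the logarithmic negativity of $\psi_m$, and $S_\infty$ is the single-copy entanglement.

For density operators with eigenvalues $\mu_1\geq\mu_2\geq\cdots$ and $\mu'_1\geq\mu'_2\geq\cdots$, we write $\rho\prec\rho'$ if $\sum_{i\leq l}\mu_i\leq\sum_{i\leq l}\mu'_i$ for every $l$. Writing $x_+=\max(x,0)$, an equivalent condition is
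\begin{equation}
\label{eqn:majorization}
\sum_i(\mu_i-u)_+\leq\sum_i(\mu'_i-u)_+\qquad(u>0).
\end{equation}
If $\rho\prec\rho'$, then every R\'enyi entropy of $\rho$ is at least that of $\rho'$ \citep{Wehrl1978,Marshall2011}. Fine-grained loss is the statement that $\rho_m\prec\rho_{m'}$ whenever $m<m'$.

The entanglement of $\psi_m$ is determined by the matrix
$$
C=-W_A^{-1/2}W_{AB}W_B^{-1/2}.
$$
Let $p=|A|$, and let $c_1\geq\cdots\geq c_p\geq0$ be the square roots of the eigenvalues of $CC\trans$. They are less than one because $W$ is positive definite. Statistically, they are the canonical correlations between $\phi_A$ and $\phi_B$ under the Gaussian density $|\psi_m|^2$. The squeezing parameters are $r_j=(\artanh c_j)/2$, and they are continuous in $m$. We write $q$ for the number of $c_j$ that are not zero, and we set $c_j=0$ for $j>p$.

The singular value decomposition of $C$ provides bases $\{a_j\}$ of $\R^A$ and $\{b_k\}$ of $\R^B$ with
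\begin{equation}
\label{eqn:bases}
a_j\trans W_Aa_k=\delta_{jk},\qquad b_j\trans W_Bb_k=\delta_{jk},\qquad a_j\trans W_{AB}b_k=-c_j\delta_{jk}.
\end{equation}
In these bases the quadratic form $W$ is a direct sum of $q$ blocks of order two, with diagonal entries $1$ and off-diagonal entries $-c_k$, and an identity matrix. Inverting the blocks and writing $\eta_k=(1-c_k^2)^{-1}$, we obtain
\begin{equation}
\label{eqn:inverse}
X_A=\sum_k\eta_ka_ka_k\trans,\qquad X_B=\sum_k\eta_kb_kb_k\trans,\qquad X_{AB}=\sum_{k\leq q}c_k\eta_ka_kb_k\trans .
\end{equation}
In particular, the eigenvalues of $X_AW_A$ are $\eta_j=\cosh^2 2r_j$ $(j=1,\ldots,p)$.

We will need two known facts. The first goes back to \citet{Bombelli1986} and \citet{Srednicki1993}; see also \citet{Botero2003}. The second is Theorem 1 of \citet{Giedke2003}, whose squeezing parameters are twice ours. If $|A|\neq|B|$, it is applied after adding unentangled modes to the smaller side.

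\begin{theorem}
\label{thm:known}
Let $m,m'>0$.
\begin{enumerate}
\item The non-zero spectrum of $\rho_m$ is the product over $j$ of the geometric distributions $\{(1-\xi_j)\xi_j^i:i=0,1,\ldots\}$, where $\xi_j=\tanh^2r_j(m)$.
\item The state $\psi_m$ can be converted into $\psi_{m'}$ by local Gaussian operations and classical communication if and only if $r_j(m')\leq r_j(m)$ for all $j$.
\end{enumerate}
\end{theorem}

Part 1 gives
\begin{equation}
\label{eqn:entropy}
S_\alpha(m)=\sum_{j=1}^ps_\alpha\{r_j(m)\},\qquad
s_\alpha(r)=\frac{\log(\cosh^{2\alpha}r-\sinh^{2\alpha}r)}{\alpha-1},
\end{equation}
again with limits at $\alpha=1$ and $\alpha=\infty$. For every $\alpha$, we have $s_\alpha(0)=0$ and $s_\alpha(r)>0$ for $r>0$. The entropies therefore vanish if and only if $W_{AB}=0$, which is equivalent to $V_{AB}=0$.

\subsection{Entropies of Arbitrary Regions}
\label{sec:entropies}

As $m$ grows, $W$ increases in the positive semi-definite order and $X$ decreases. The two factors of $X_AW_A$ thus move in opposite directions, and this ordering alone says nothing about the $r_j$. Our arguments use the more precise fact that $W$ increases at the rate
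\begin{equation}
\label{eqn:flow}
dW/dt=X/2,
\end{equation}
whose right side is given by (\ref{eqn:inverse}) in the same bases that diagonalize the entanglement. Define the Euclidean inner products $g_{jk}=a_j\trans a_k$ and $h_{jk}=b_j\trans b_k$, and put
$$
T_{jk}=c_j(g_{jk}^2+h_{jk}^2)+2c_kg_{jk}h_{jk}\qquad(j,k=1,\ldots,q).
$$

\begin{lemma}
\label{lem:derivative}
There is a set $E$ with no accumulation point in $(0,\infty)$ such that the following holds on each component interval of $(0,\infty)\setminus E$. The rank $q$ is constant, the $r_j$ are differentiable functions of $t$, and for a suitable choice of the bases in (\ref{eqn:bases}),
\begin{equation}
\label{eqn:derivative}
-\frac{dr_j}{dt}\geq\frac{r_j}{\Lambda+t}+\frac18\sum_{k\leq q,\;k\neq j}\eta_j\eta_kT_{jk}\qquad(j=1,\ldots,q).
\end{equation}
\end{lemma}

\begin{proof}
The real symmetric matrix $CC\trans$ is an analytic function of $t>0$. By Rellich's theorem \citep[Chapter II, Section 6]{Kato1976}, its eigenvalues and an orthonormal basis of eigenvectors $u_j$ can be chosen analytically. Let $E$ consist of the points at which two eigenvalue branches that are not identical meet, or at which a branch that is not identically zero vanishes. By analyticity, $E$ has no accumulation point in $(0,\infty)$. On a component of its complement, $q$ is constant and the branches can be labelled in decreasing order. Take $a_j=W_A^{-1/2}u_j$, and for $j\leq q$ take $b_j=W_B^{-1/2}C\trans u_j/c_j$. These vectors are analytic in $t$, and at each $t$ the $b_j$ can be completed to a basis satisfying (\ref{eqn:bases}).

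Fix $j\leq q$, and use a dot for $d/dt$. From (\ref{eqn:bases}),
$$
W_{AB}b_j=-c_jW_Aa_j,\qquad W_{BA}a_j=-c_jW_Bb_j .
$$
Differentiating $a_j\trans W_Aa_j=1$ gives $2\dot a_j\trans W_Aa_j=-a_j\trans\dot W_Aa_j$, and similarly for $b_j$. Differentiating $-c_j=a_j\trans W_{AB}b_j$ therefore gives
$$
-\dot c_j=a_j\trans\dot W_{AB}b_j+\frac{c_j}{2}\big(a_j\trans\dot W_Aa_j+b_j\trans\dot W_Bb_j\big).
$$
Substituting (\ref{eqn:flow}) and (\ref{eqn:inverse}), we find
$$
-4\dot c_j=\sum_{k\leq q}\eta_kT_{jk}+c_j\Big(\sum_{k>q}g_{jk}^2+\sum_{k>q}h_{jk}^2\Big).
$$
The last term is non-negative and $\dot r_j=\eta_j\dot c_j/2$, so
$$
-\dot r_j\geq\frac18\sum_{k\leq q}\eta_j\eta_kT_{jk}.
$$
It remains to bound the term with $k=j$, for which $T_{jj}=c_j(g_{jj}+h_{jj})^2$. The eigenvalues of $W$ are at most $(\Lambda+t)^{1/2}$, so (\ref{eqn:bases}) shows that $g_{jj}$ and $h_{jj}$ are at least $(\Lambda+t)^{-1/2}$. Also $2r_j=\artanh c_j\leq c_j\eta_j\leq c_j\eta_j^2$. Hence
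$$
\frac{\eta_j^2T_{jj}}{8}\geq\frac{c_j\eta_j^2}{2(\Lambda+t)}\geq\frac{r_j}{\Lambda+t},
$$
which proves (\ref{eqn:derivative}).
\end{proof}

The terms $T_{jk}$ can be negative, and we will see in Section \ref{sec:example} that an individual $r_j$ can increase. However, a negative $T_{jk}$ is always compensated by $T_{kj}$, which belongs to a more strongly squeezed mode. To turn this into a statement about entropies we need $s_\alpha$ to be convex, and this is where the order $1/2$ enters.

\begin{lemma}
\label{lem:convex}
For every $\alpha\in(0,\infty]$, the function $s_\alpha$ is non-decreasing on $[0,\infty)$. If $\alpha\geq1/2$, it is convex. If $\alpha<1$, then $s_\alpha(r)\sim r^{2\alpha}/(1-\alpha)$ as $r\to0$.
\end{lemma}

\begin{proof}
Suppose $\alpha\notin\{1,\infty\}$. Let $\beta=|\alpha-1|$ and $u=-\log\tanh r$, so that $u$ is a positive decreasing function of $r>0$. Differentiating (\ref{eqn:entropy}) gives
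$$
s_\alpha'(r)=\frac{2\alpha}{\alpha-1}\,\frac{\tanh r-\tanh^{2\alpha-1}r}{1-\tanh^{2\alpha}r}
=\frac{2\alpha\sinh\beta u}{\beta\sinh\alpha u}>0 .
$$
The logarithmic derivative of the last expression with respect to $u$ is $\beta\coth\beta u-\alpha\coth\alpha u$. Since $x\coth x$ is increasing on $(0,\infty)$, this is non-positive when $\beta\leq\alpha$, that is, when $\alpha\geq1/2$. In that case $s'_\alpha$ is non-decreasing in $r$. Monotonicity and convexity pass to the limits $\alpha=1$ and $\alpha=\infty$. The final claim holds because $\cosh^{2\alpha}r-\sinh^{2\alpha}r=1-r^{2\alpha}+O(r^2)$.
\end{proof}

We can now prove monotonic loss of entanglement, with no assumption on the network or on the region. For $0<m<m'$, write
$$
\kappa=\frac{\Lambda+m^2}{\Lambda+m'^2}<1 .
$$

\begin{theorem}
\label{thm:general}
For every positive semi-definite $V$, every cut, and all $0<m<m'$,
\begin{enumerate}
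\item $\sum_{j\leq l}r_j(m')\leq\kappa\sum_{j\leq l}r_j(m)$ for $l=1,\ldots,p$, and
\item $S_\alpha(m')\leq\kappa\,S_\alpha(m)$ for $1/2\leq\alpha\leq\infty$.
\end{enumerate}
In particular, these entropies are strictly decreasing in $m$ unless $V_{AB}=0$.
\end{theorem}

\begin{proof}
Consider one of the intervals in Lemma \ref{lem:derivative}. We may take $l\leq q$, since the remaining $r_j$ vanish on this interval. For $j<k\leq q$ we have $c_j\geq c_k$, and hence
$$
T_{jk}\geq c_k(g_{jk}+h_{jk})^2\geq0,\qquad
T_{jk}+T_{kj}=(c_j+c_k)(g_{jk}+h_{jk})^2\geq0 .
$$
When (\ref{eqn:derivative}) is summed over $j\leq l$, the off-diagonal terms contribute
$$
\frac18\sum_{j<k\leq l}\eta_j\eta_k(T_{jk}+T_{kj})+\frac18\sum_{j\leq l<k\leq q}\eta_j\eta_kT_{jk}\geq0 .
$$
Thus $(\Lambda+t)\sum_{j\leq l}r_j$ has a non-positive derivative outside $E$. It is continuous on $(0,\infty)$, so it is non-increasing. This proves part 1.

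The inequality of Tomi\'c and Weyl \citep[Proposition 4.B.2]{Marshall2011} states that if $x$ and $y$ are vectors with decreasingly ordered entries and $\sum_{j\leq l}x_j\leq\sum_{j\leq l}y_j$ for all $l$, then $\sum_jf(x_j)\leq\sum_jf(y_j)$ for every continuous non-decreasing convex $f$. By part 1 and Lemma \ref{lem:convex},
$$
S_\alpha(m')\leq\sum_js_\alpha\{\kappa r_j(m)\}\leq\kappa S_\alpha(m),
$$
where the second step uses convexity and $s_\alpha(0)=0$. Strictness follows because $S_\alpha(m)>0$ when $V_{AB}\neq0$.
\end{proof}

The rate in part 1 has the correct order. As $t\to\infty$ we have $C=-V_{AB}/(2t)+O(t^{-2})$, so $tr_j\to\sigma_j/4$, where $\sigma_j$ is the $j$th singular value of $V_{AB}$. The factor $\kappa$ therefore cannot be replaced by a higher power of itself. Letting $m'\to\infty$ in part 1 and applying the same convexity argument also gives the lower bound
$$
S_\alpha(m)\geq\sum_js_\alpha\Big\{\frac{\sigma_j}{4(\Lambda+m^2)}\Big\}\qquad(\alpha\geq1/2),
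$$
which involves only $\Lambda$, the mass and the couplings that cross the cut.

Theorem \ref{thm:general} extends to a finite region $A$ of an infinite lattice such as $\Z^d$, with $V$ a bounded positive semi-definite operator on $\ell^2$. The reduced state is then the Gaussian state with position and momentum covariances $X_A/2$ and $W_A/2$. Its squeezing parameters are defined by the eigenvalues of $X_AW_A$, and part 1 of Theorem \ref{thm:known} still applies. Compress $V$ to an increasing sequence of finite sets that exhaust the lattice. The compressions have spectrum in $[0,\Lambda]$ and converge strongly to $V$, so the finite matrices $X_A$ and $W_A$ converge. Hence the $r_j$ converge, and both inequalities hold in the limit.

\subsection{Majorization of the Entanglement Spectrum}
\label{sec:majorization}

We turn next to fine-grained loss. By (\ref{eqn:derivative}), every squeezing parameter decreases if $g_{jk}$ and $h_{jk}$ never have opposite signs. We give two conditions on $V$ that guarantee this.

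We say that a cut has rank one if $V_{AB}$ has rank at most one. We say that it is reflection positive if $\R^B$ can be identified isometrically with $\R^A$ in such a way that $V_A=V_B$ and $-V_{AB}$ is symmetric and positive semi-definite.

\begin{lemma}
\label{lem:signs}
If the cut has rank one or is reflection positive, then $g_{jk}h_{jk}\geq0$ for all $j,k\leq q$, for any bases satisfying (\ref{eqn:bases}).
\end{lemma}

\begin{proof}
Suppose first that the cut has rank one. The $AB$ block of the identity $(V+tI)X^2=I$ gives
$$
(X^2)_{AB}=-(V_A+tI)^{-1}V_{AB}(X^2)_B ,
$$
so $(X^2)_{AB}=X_AX_{AB}+X_{AB}X_B$ has rank at most one. By (\ref{eqn:bases}) and (\ref{eqn:inverse}),
$$
(W_Aa_j)\trans(X_AX_{AB}+X_{AB}X_B)(W_Bb_k)=\eta_j\eta_k(c_kg_{jk}+c_jh_{jk})\qquad(j,k\leq q).
$$
The matrix with entries $M_{jk}=c_kg_{jk}+c_jh_{jk}$ therefore has rank at most one, and $M_{jk}M_{kj}=M_{jj}M_{kk}$. Expanding this equation gives
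$$
(c_j^2+c_k^2)\,g_{jk}h_{jk}=c_jc_k\big\{(g_{jj}+h_{jj})(g_{kk}+h_{kk})-g_{jk}^2-h_{jk}^2\big\}.
$$
The right side is non-negative, because $g_{jk}^2\leq g_{jj}g_{kk}$ and $h_{jk}^2\leq h_{jj}h_{kk}$ by the Cauchy--Schwarz inequality.

Now suppose that the cut is reflection positive. On vectors of the forms $(v,v)$ and $(v,-v)$, the matrix $W$ acts as $W_+$ and $W_-$ respectively, where $W_\pm=(V_A\pm V_{AB}+tI)^{1/2}$. Thus
$$
W_A=W_B=(W_++W_-)/2,\qquad -W_{AB}=(W_--W_+)/2 .
$$
The square root preserves the positive semi-definite order \citep[Proposition V.1.8]{Bhatia1997}, so $-W_{AB}$ and $C$ are positive semi-definite. For $j\leq q$, the vector $u_j=W_A^{1/2}a_j$ is an eigenvector of $CC\trans=C^2$ with eigenvalue $c_j^2$, so $Cu_j=c_ju_j$. It follows that $W_B^{1/2}b_j=C\trans u_j/c_j=u_j$. Hence $b_j=a_j$ and $g_{jk}=h_{jk}$.
\end{proof}

Many cuts of higher rank reduce to these two cases by separation of variables. We call a cut elementary if there are orthogonal decompositions $\R^A=\bigoplus_i\mathcal A_i$ and $\R^B=\bigoplus_i\mathcal B_i$ such that $V$ leaves each $\mathcal A_i\oplus\mathcal B_i$ invariant, and the cut between $\mathcal A_i$ and $\mathcal B_i$ has rank one or is reflection positive.

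\begin{theorem}
\label{thm:fine}
Suppose the cut is elementary, and let $0<m<m'$. Then
\begin{enumerate}
\item $r_j(m')\leq\kappa\,r_j(m)$ for every $j$, and
\item $\rho_m\prec\rho_{m'}$, and $\psi_m$ can be converted into $\psi_{m'}$ by local Gaussian operations and classical communication.
\end{enumerate}
In particular, $S_\alpha(m')\leq S_\alpha(m)$ for every $\alpha>0$.
\end{theorem}

\begin{proof}
Suppose there is a single summand. By Lemma \ref{lem:signs}, all the $T_{jk}$ are non-negative. Lemma \ref{lem:derivative} then shows that each continuous function $(\Lambda+t)r_j$ has a non-positive derivative outside $E$, which gives part 1. In general, $C$ is the direct sum of the corresponding matrices for the summands, so the list of squeezing parameters is the union of their lists. Entrywise inequalities between two lists are preserved when both are sorted, and part 1 follows.

Convertibility is now given by part 2 of Theorem \ref{thm:known}. For majorization we use the product argument of \citet{Latorre2005}, in a form valid for infinite sequences. The $l$ largest terms of a geometric distribution with ratio $\xi$ have sum $1-\xi^l$, so this distribution is majorized by any geometric distribution with a smaller ratio. For any probability distribution $\nu$ with positive terms,
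$$
\sum_{i,l}(\mu_i\nu_l-u)_+=\sum_l\nu_l\sum_i(\mu_i-u/\nu_l)_+ .
$$
By (\ref{eqn:majorization}), $\mu\prec\mu'$ therefore implies $\mu\otimes\nu\prec\mu'\otimes\nu$. Replacing the geometric factors in part 1 of Theorem \ref{thm:known} one at a time gives $\rho_m\prec\rho_{m'}$.
\end{proof}

Theorem \ref{thm:fine} covers the following geometries.
\begin{enumerate}
\item[(a)] \emph{A chain cut at one bond.} For an open nearest-neighbour chain with arbitrary spring constants and on-site terms, $V_{AB}$ has at most one non-zero entry.

\item[(b)] \emph{An interval.} Let $A=\{1,\ldots,L\}$ in a uniform ring, or in a uniform open chain with $A$ at its centre and $B$ on both sides. With $e_i$ denoting the coordinate vectors,
$$
-2V_{AB}=(e_1+e_L)(e_0+e_{L+1})\trans+(e_1-e_L)(e_0-e_{L+1})\trans .
$$
The cut therefore has rank one on the even vectors and on the odd vectors under reflection about the centre of $A$. The limiting argument of Section \ref{sec:entropies} gives part 1, and hence majorization, for an interval of any length in $\Z$.

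\item[(c)] \emph{A slab.} Let $A=\{x:1\leq x_1\leq L\}$ in a periodic cubic lattice. Diagonalizing the Laplacian in the remaining coordinates gives a direct sum of rings as in (b).

\item[(d)] \emph{A ball.} In the radial discretization of \citet{Srednicki1993} and \citet{Riera2006}, each spherical harmonic carries a tridiagonal matrix, and a ball consists of the first sites of every radial chain. With any cutoff on angular momentum, this is a direct sum of cuts as in (a), in any dimension. The cutoff can be removed whenever $\sum\xi_j<\infty$ at mass $m$, the sum being over all modes. Indeed, the sum is then also finite at $m'$ by part 1, and both product spectra converge in $\ell^1$, which preserves majorization.

\item[(e)] \emph{Half of a mirror-symmetric lattice.} Suppose the only springs crossing the mirror join a site to its image and have non-negative spring constants. Then $-V_{AB}$ is diagonal with non-negative entries, and the cut is reflection positive. The shape of the lattice and the couplings within each half are otherwise arbitrary.
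\end{enumerate}

\section{A Counterexample on the Square Lattice}
\label{sec:example}

\subsection{Setup}

It has been suggested that entanglement loss is automatic in a theory with a single coupling \citep{Latorre2005,Riera2006}, and one might expect Theorem \ref{thm:fine} to hold for every cut. We show that it does not. The mechanism is that one squeezing parameter falls to zero at a finite mass and then grows again. By Lemma \ref{lem:convex}, its contribution to $S_\alpha$ has infinite slope at that point when $\alpha<1/2$.

Let $d\geq2$, let $N$ be a multiple of $8$, and let $V$ be the nearest-neighbour Laplacian $-\Delta$ on $(\Z/N\Z)^d$. The plane wave with wave vector $\bm k\in(2\pi\Z/N)^d$ has eigenvalue $\sum_i(2-2\cos k_i)$, and we take $\Lambda=4d$. Our region is
\begin{equation}
\label{eqn:region}
A=\{x:\ x_1+2x_2\equiv0\text{ or }1\pmod4\},
\end{equation}
which for $d=2$ is a checkerboard of dominoes.

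Let $\bm Q=(\pi/2,\pi,0,\ldots,0)$. The four plane waves with wave vectors $\bm k+j\bm Q$ $(j=0,\ldots,3)$ span a complex space with orthonormal basis
$$
f_l(x)=2N^{-d/2}\,\mathrm e^{\mathrm i\bm k\cdot x}\,1\{x_1+2x_2\equiv l\ (\mathrm{mod}\ 4)\}\qquad(l=0,\ldots,3).
$$
The vectors $f_0$ and $f_1$ are supported in $A$, and $f_2$ and $f_3$ in $B$. These spaces are invariant under $W$, and they form an orthogonal decomposition as $\bm k$ runs over the classes modulo $\bm Q$. Complexification does not change singular values, so the $c_j$ are the singular values of the resulting $2\times2$ blocks $C_{\bm k}$ of $C$.

Write $\lambda_j$ for the eigenvalue of $V$ at $\bm k+j\bm Q$, and let $\omega_j=(\lambda_j+t)^{1/2}$. The $j$th normalized plane wave is $\sum_l\mathrm i^{jl}f_l/2$, so
$$
\langle f_l,Wf_{l'}\rangle=w_{l-l'},\qquad w_l=\frac14\sum_{j=0}^3\mathrm i^{jl}\omega_j .
$$
The corresponding block of $W_{AB}$ has rows $(w_2,w_1)$ and $(\bar w_1,w_2)$. Its determinant $D(t)=w_2^2-|w_1|^2$ satisfies
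\begin{align}
8D(t)&=\tfrac12\big\{(\omega_0-\omega_1+\omega_2-\omega_3)^2-(\omega_0-\omega_2)^2-(\omega_1-\omega_3)^2\big\}\nonumber\\
&=(\omega_0-\omega_1)(\omega_2-\omega_3)+(\omega_0-\omega_3)(\omega_2-\omega_1).\label{eqn:determinant}
\end{align}

\subsection{Squeezing parameters}

We choose $\bm k$ so that the two terms in (\ref{eqn:determinant}) cancel at exactly one mass.

\begin{lemma}
\label{lem:zero}
For every sufficiently large multiple $N$ of $8$, there are a wave vector $\bm k$ and a value $t_0>1$ such that $D(t_0)=0$ and $D'(t_0)\neq0$.
\end{lemma}

\begin{proof}
Take $\bm k=(\pi/4,\theta,0,\ldots,0)$, with $\gamma=\cos\theta\in(0,1/2]$. Then
\begin{align*}
\lambda_0&=4-\sqrt2-2\gamma,&\lambda_1&=4+\sqrt2+2\gamma,\\
\lambda_2&=4+\sqrt2-2\gamma,&\lambda_3&=4-\sqrt2+2\gamma,
\end{align*}
so that $(\lambda_0-\lambda_1)(\lambda_2-\lambda_3)=16\gamma^2-8$ and $(\lambda_0-\lambda_3)(\lambda_2-\lambda_1)=16\gamma^2$. Using $\omega_i-\omega_j=(\lambda_i-\lambda_j)/(\omega_i+\omega_j)$ in (\ref{eqn:determinant}) gives
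$$
D(t)=\frac{2\gamma^2-(1-2\gamma^2)\,\Theta_\gamma(t)}{(\omega_0+\omega_3)(\omega_1+\omega_2)},\qquad
\Theta_\gamma(t)=\frac{(\omega_0+\omega_3)(\omega_1+\omega_2)}{(\omega_0+\omega_1)(\omega_2+\omega_3)} .
$$
The derivative of $\log(\omega_i+\omega_j)$ with respect to $t$ is $1/(2\omega_i\omega_j)$. Since $\omega_0<\omega_2$ and $\omega_3<\omega_1$,
$$
\frac{d}{dt}\log\Theta_\gamma(t)=\frac12\Big(\frac1{\omega_0}-\frac1{\omega_2}\Big)\Big(\frac1{\omega_3}-\frac1{\omega_1}\Big)>0 .
$$
Moreover $\Theta_\gamma(t)\to1$ as $t\to\infty$, and in particular $\Theta_{1/2}(1)<1$. The ratio $2\gamma^2/(1-2\gamma^2)$ increases to $1$ as $\gamma$ increases to $1/2$. By continuity there is a $\gamma_0\in(0,1/2)$ such that
$$
\Theta_\gamma(1)<\frac{2\gamma^2}{1-2\gamma^2}<1\qquad(\gamma_0<\gamma<1/2).
$$
For such $\gamma$, the numerator of $D$ vanishes at a unique $t_0>1$, and its derivative there is not zero. For all large $N$, some $\theta\in2\pi\Z/N$ satisfies $\gamma_0<\cos\theta<1/2$. Finally, $\pi/4\in2\pi\Z/N$ because $8$ divides $N$.
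\end{proof}

\subsection{Entropies and majorization}

The zero in Lemma \ref{lem:zero} does not depend on $\alpha$, so a single example serves for all orders below $1/2$.

\begin{theorem}
\label{thm:counter}
Let $d\geq2$, and let $A$ be the region (\ref{eqn:region}) in $(\Z/N\Z)^d$. For every sufficiently large multiple $N$ of $8$, there is a mass $m_0>1$ with the following properties.
\begin{enumerate}
\item For each $\alpha\in(0,1/2)$, we have $S_\alpha(m)>S_\alpha(m_0)$ for all $m>m_0$ sufficiently close to $m_0$.
\item For all $m>m_0$ sufficiently close to $m_0$, neither $\rho_{m_0}\prec\rho_m$ nor $\rho_m\prec\rho_{m_0}$ holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $\bm k$ and $t_0$ from Lemma \ref{lem:zero}, and put $m_0=t_0^{1/2}$. Let $c_*(t)$ be the smaller singular value of $C_{\bm k}$, and let $r_*(t)$ be the corresponding squeezing parameter. Then $r_*(t_0)=0$. The larger singular value is less than one, and the $2\times2$ blocks of $W_A$ and $W_B$ have determinants at most $\Lambda+t$. Hence
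$$
2r_*(t)\geq c_*(t)\geq|\det C_{\bm k}|\geq\frac{|D(t)|}{\Lambda+t}.
$$
It follows that there is an $\varepsilon>0$ with $r_*(t)\geq\varepsilon(t-t_0)$ for $t$ slightly larger than $t_0$.

Write $S_\alpha$ as the sum in (\ref{eqn:entropy}), taken over the two ordered singular values of every block. There are finitely many of these. Each is locally Lipschitz in $t$, because the blocks are smooth in $t$. A term whose singular value is positive at $t_0$ changes by $O(t-t_0)$, since $s_\alpha$ is smooth on $(0,\infty)$. A term whose singular value is zero at $t_0$ cannot fall below its value there. By Lemma \ref{lem:convex}, as $t$ decreases to $t_0$,
$$
S_\alpha(t^{1/2})-S_\alpha(m_0)\geq s_\alpha\{\varepsilon(t-t_0)\}-O(t-t_0)
=\Big\{\frac{\varepsilon^{2\alpha}}{1-\alpha}+o(1)\Big\}(t-t_0)^{2\alpha}.
$$
The last equality uses $2\alpha<1$. This proves part 1.

The relation $\rho_{m_0}\prec\rho_m$ would imply $S_{1/4}(m)\leq S_{1/4}(m_0)$, contrary to part 1. The relation $\rho_m\prec\rho_{m_0}$ would imply $S_{1/2}(m)\geq S_{1/2}(m_0)$, contrary to Theorem \ref{thm:general}.
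\end{proof}

Since $S_\alpha(m)\to0$ as $m\to\infty$, the entropies in part 1 are not monotone in either direction. Theorems \ref{thm:general} and \ref{thm:counter} together show that $S_\alpha$ is non-increasing in the mass for all harmonic networks and all cuts if and only if $\alpha\geq1/2$. The same threshold applies within the class of periodic cubic lattices of any fixed dimension $d\geq2$. The example also shows that part 1 of Theorem \ref{thm:fine} fails for direct sums of cuts of rank two, because each space in the decomposition above, taken together with its complex conjugate, consists of two copies of a real cut with two modes on each side. To see this, use the basis $f_0+f_1$, $\mathrm i(f_0-f_1)$, $f_2+f_3$, $\mathrm i(f_2-f_3)$, in which the restriction of $V$ is real.

\section{Discussion}

Our counterexample uses a finite lattice and a region that occupies half of it. We have not determined whether majorization can fail for a finite region of the infinite lattice $\Z^d$, or for a union of several intervals in a uniform chain. Theorem \ref{thm:general} applies in both cases, so among the R\'enyi entropies only those of order below $1/2$ remain in doubt. Squares and other convex lattice regions would be natural cases to examine next.

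We have worked throughout with a regularized field. The regularization is arbitrary, provided that it leads to a Hamiltonian of the form (\ref{eqn:hamiltonian}) and is held fixed as $m$ varies. Consequently, if a difference $S_\alpha(m)-S_\alpha(m')$ with $m<m'$ and $\alpha\geq1/2$ has a continuum limit along such regularizations, the limit is non-negative. The mutual information of two separated regions is a different matter. It is a signed combination of three entropies, and Theorem \ref{thm:general} does not determine the sign of its derivative.

The main restriction is to free bosons with a spatially uniform mass. Equation (\ref{eqn:flow}) depends on the mass term commuting with $V$, and we do not know a substitute for it in other models. In particular, our results do not cover finite blocks of the Ising chain, for which \citet{Franchini2014} find numerically that all R\'enyi entropies are monotone in the paramagnetic phase. Nor do they cover the lattice $\phi^4$ theory, where the ground state is no longer described by squeezing parameters. Whether its von Neumann entropy decreases with the mass throughout the symmetric phase remains an open question.

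\end{document}
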